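\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\G}{\Gamma}
\newcommand{\gen}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\T}[1]{{}^t\!#1}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Maass relations on average]{Maass relations on average and the Ramanujan conjecture for Siegel cusp forms}
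\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier coefficients of Saito-Kurokawa and Ikeda lifts are constant on genera of quadratic forms, and these lifts violate the Ramanujan conjecture. We prove a quantitative converse for Siegel cusp forms of any degree $n\geq 3$ and any level: the genus-invariant part of the Fourier coefficients is smaller than the whole by an explicit power of the determinant, read off from the Satake parameters. The exponent vanishes for Ikeda lifts. For forms that satisfy the Ramanujan conjecture it grows linearly with $n$, and when $n\geq 11$ the average over a genus of square-free determinant is smaller by a power than the conjectural bound of Resnikoff and Salda\~na. In level $1$ we deduce that averaging over genera is asymptotically the orthogonal projection onto the Ikeda lifts. The proof realises Kneser's neighbour operators as level-raising operators on cusp forms, and combines a local bound for them with a large sieve inequality for genus averages.
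\end{abstract}

\maketitle

\section{Introduction}
The Fourier coefficients of a Saito-Kurokawa lift $F$ of weight $k$ and level $1$ obey the \emph{Maass relations}
$$a\Big(F,\begin{pmatrix} a&b/2\\ b/2&c\end{pmatrix}\Big)=\sum_{r|\gcd(a,b,c)}r^{k-1}\,a\Big(F,\begin{pmatrix} ac/r^2&b/2r\\ b/2r&1\end{pmatrix}\Big).$$
In particular, $a(F,T)$ depends only on the genus of $T$. Invariance of this kind is the global ingredient in the representation-theoretic proof of these relations by Pitale, Saha and Schmidt \cite{PSS}. Marzec \cite{Mar} established it in higher level, on the orbits of ray class groups, for the forms attached to P-CAP representations, and derived Maass relations from it. In higher degree the Ikeda lifts \cite{Ik} again have coefficients that are constant on genera, and they are characterised by linear relations that refine this property \cite{KK}, \cite{Ya}.

All these forms violate the Ramanujan conjecture. It is natural to ask how closely the two phenomena are linked. How much of an arbitrary cusp form is constant on genera, and is the answer controlled by its Satake parameters? In degree $2$ this question concerns central values of twisted spinor $L$-functions, by the theorem of Furusawa and Morimoto \cite{FM}. We answer it with an upper bound in every degree $n\geq3$, where no such formula is available.

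Let $\G_N\subset\Sp_{2n}(\Z)$ be the group generated by the principal congruence subgroup $\G(N)$ and the integral translations. Every Siegel modular form for a congruence subgroup becomes a form for some $\G_N$ after a substitution $Z\mapsto MZ$. The Fourier coefficients of $F\in S_k(\G_N)$ are indexed by the set $\mathcal P_n$ of positive definite half-integral matrices, and they are invariant under
$$\Delta:=\{A\in\SL_n(\Z)\colon A\equiv 1_n \bmod N\}.$$
We call the orbits of $\Delta$ on $\mathcal P_n$ \emph{classes}. Two matrices belong to the same \emph{genus} if they are equivalent under the closure $\hat\Delta$ of $\Delta$ in $\SL_n(\hat\Z)$. For $N=1$ these are the usual genera. A genus $\gen$ consists of finitely many classes, all with the same $d(T):=\det 2T$; we denote this number by $d(\gen)$. Its mass, and the average of the coefficients over it, are
$$M(\gen):=\sum_{T\in\gen/\Delta}\frac1{|\Delta_T|},\qquad a(F,\gen):=\frac1{M(\gen)}\sum_{T\in\gen/\Delta}\frac{a(F,T)}{|\Delta_T|},$$
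where $\Delta_T$ is the stabiliser of $T$. We compare the sums
$$\mathcal R(F,X):=\sum_{\substack{T\in\mathcal P_n/\Delta\\ d(T)\le X}}\frac{|a(F,T)|^2}{|\Delta_T|},\qquad
\mathcal S(F,X):=\sum_{d(\gen)\le X}M(\gen)\,|a(F,\gen)|^2 .$$
We always have $\mathcal S(F,X)\le\mathcal R(F,X)$, with equality for all $X$ exactly when the coefficients are constant on genera. By Rankin's method \cite{BR},
\begin{equation}\label{eq:rankin}
\mathcal R(F,X)\sim c_{n,k,N}\|F\|^2X^k,\qquad c_{n,k,N}>0 .
\end{equation}

Suppose that $F$ is a Hecke eigenform at the primes $p\nmid N$. Order its Satake parameters for $\Sp_{2n}(\Q_p)$ so that their absolute values are $p^{\nu_1(p)},\dots,p^{\nu_n(p)}$ with $\nu_1(p)\geq\dots\geq\nu_n(p)\geq0$. The Ramanujan conjecture for $F$ asserts that all $\nu_i(p)$ vanish. Put
\begin{equation}\label{eq:Theta}
\Theta_p:=\max_{0\le i\le n/2}\Big(\sum_{l=1}^{2i}\nu_l(p)-\frac{i(n+1-i)}2\Big),\qquad \sigma_n:=\frac12\Big\lfloor\frac{(n-1)^2}4\Big\rfloor .
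\end{equation}
The term $i=0$ shows that $\Theta_p\geq0$.

\begin{theorem}
Let $n\geq3$, and let $F\in S_k(\G_N)$ be an eigenform at all primes $p\nmid N$. Then for every $\eps>0$,
$$\mathcal S(F,X)\ll_{F,\eps}X^{k-\delta(F)+\eps},\qquad\mbox{where}\quad\delta(F):=\frac1n\Big(\sigma_n-\limsup_{p\to\infty}\Theta_p\Big).$$
\end{theorem}

This follows from a statement at a single prime, Theorem \ref{thm:one_prime}. For an Ikeda lift we have $\nu_{2i-1}(p)=\nu_{2i}(p)=\frac{n+1}2-i$, hence $\Theta_p=\sigma_n$ and $\delta(F)=0$. In this case the exponent is attained. The theorem has the following consequences, which are proved in section \ref{sec:maass}.
\begin{enumerate}
\item[1)] In any level, if a proportion $X^{-o(1)}$ of the sum \eqref{eq:rankin} is constant on genera, then $\limsup\Theta_p\geq\sigma_n$. By this measure $F$ violates the Ramanujan conjecture as strongly as an Ikeda lift does.
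\item[2)] If $F$ satisfies the Ramanujan conjecture, then $\delta(F)\geq(n-2)/8$. For every genus with square-free $d=d(\gen)$ we then have
$$a(F,\gen)\ll_{F,\eps}d^{\,\frac k2-\frac{n+1}4-\frac{n-10}{16}+\eps}.$$
The exponent conjectured by Resnikoff and Salda\~na \cite{RS} for individual coefficients is $\frac k2-\frac{n+1}4$.
\item[3)] In level $1$ and even weight $k>n+1$, every cusp form orthogonal to the Ikeda lifts satisfies $\mathcal S(F,X)\ll X^{k-1/2+1/n+\eps}$. For any non-zero cusp form, $\mathcal S(F,X)/\mathcal R(F,X)$ tends to the proportion of $\|F\|^2$ carried by the Ikeda lifts. This is the only statement that uses Arthur's classification.
\end{enumerate}

To our knowledge, no power saving for $\mathcal S(F,X)$ was known for general forms of degree $n\geq3$. For a single genus one could use the error term in \eqref{eq:rankin} or the bound of B\"ocherer and Kohnen \cite{BK} for individual coefficients, but in both cases the saving in the exponent tends to zero as $n$ grows. The coefficients of the Ikeda lifts were estimated by Ikeda and Katsurada \cite{IK}. In degree $2$, averages of coefficients of Yoshida lifts were bounded by Schulze-Pillot \cite{SP}, and we refer to Wang and Yi \cite{WY} for the present state of individual bounds.

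The theorem is probably not the final word. For a form that satisfies the Ramanujan conjecture, square-root cancellation in each genus would correspond to the exponent $(n-1)/2$, and we obtain about a quarter of this. The order of magnitude in $n$ is correct, as explained after Corollary \ref{cor:tempered}. We prove nothing new about individual coefficients or about degree $2$.

The proof rests on the fact that genus averages do not change when $a(F,T)$ is replaced by its mean over the Kneser neighbours \cite{Kn} of $T$ at distance $p^j$. These means are the Fourier coefficients of a cusp form of level about $p^{2j}$. In section \ref{sec:neighbours} we show that its Petersson norm is very small unless $F$ is far from tempered. The use of the orthogonal groups inside the Siegel parabolic to detect non-temperedness goes back to Howe and Li; see \cite{DHL}. Shrinking a vector by averaging along the group under which a period is invariant is a device of Venkatesh \cite{Ve}.

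It remains to bound the genus averages of a form of level $q$, for determinants of size about $q^n$, by its Petersson norm. The familiar argument with Parseval's identity does this for well-rounded $T$, but it loses a power when the successive minima of $T$ are unequal. In sections \ref{sec:genera} and \ref{sec:inequality} we show that such $T$ are just rare enough, in every genus, to make up for the loss.

We use the following notation.
\begin{itemize}
\item $G=\Sp_{2n}$, and $P$ is the Siegel parabolic, generated by the matrices
$$m(A)=\begin{pmatrix}A&\\&\T{A}^{-1}\end{pmatrix},\qquad u(S)=\begin{pmatrix}1_n&S\\&1_n\end{pmatrix},\qquad A\in\GL_n,\ S\in\Sym_n .$$
\item $\G_0(q)$ and $\G^0(q)$ consist of the elements of $G(\Z)$ whose lower left, respectively upper right, block is divisible by $q$.
\item $T[A]=\T{A}TA$, $e(x)=e^{2\pi ix}$ and $x_+=\max(x,0)$. The largest divisor of $t$ composed of primes dividing $D$ is $(t,D^\infty)$.
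\item $C$ is a constant depending only on $n$. Both $C$ and $\eps$ may change from line to line.
\item Unless indicated otherwise, implied constants depend only on $n,k,N,\eps$. In particular, they do not depend on $p$.
\end{itemize}

\section{Preliminaries}
To a cusp form $f$ of weight $k$ for a congruence subgroup one attaches, by strong approximation, a function on $G(\Q)\backslash G(\A)$ whose restriction to $G(\R)$ is $g\mapsto(f|_kg)(i1_n)$. Right translation then defines an action $R$ of $G(\A_f)$ on the space of all such cusp forms. It is unitary for the Petersson product, which we always normalise by dividing by the covolume of the group. If $\gamma\in G(\Q)$ has image $\gamma_f$ in $G(\A_f)$, then $R(\gamma_f)f=f|_k\gamma^{-1}$.

Fix a prime $p\nmid 2N$. Let $V$ be the space of cusp forms fixed by the closure of $\G_N$ in $\prod_{\ell\ne p}G(\Z_\ell)$. It is stable under $G(\Q_p)$, and the Fourier coefficients of its elements are supported on $\bigcup_e p^{-e}\mathcal P_n$. The group
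$$\Delta[1/p]:=\{A\in\SL_n(\Z[1/p])\colon A\equiv1_n\bmod N\}$$
is dense in $\SL_n(\Q_p)$. For $f\in V$, $A\in\Delta[1/p]$ and $S\in\Sym_n(\Q_p)$, the elements $m(A)$ and $u(S)$ of $G(\Q_p)$ act by
\begin{equation}\label{eq:action}
a(R(m(A))f,T)=a(f,T[A]),\qquad a(R(u(S))f,T)=\psi_p(\tr\, TS)\,a(f,T),
\end{equation}
where $\psi_p$ is a character of $\Q_p$ with kernel $\Z_p$. We write $V_0$ for the space of $P(\Z_p)$-fixed vectors in $V$. The coefficients of a form in $V_0$ are supported on $\mathcal P_n$ and are constant on classes.

An eigenform at $p$ is an eigenvector of the Hecke algebra of $(G(\Q_p),G(\Z_p))$. If $F\in S_k(\G_N)$ is one, then
\begin{equation}\label{eq:coefficient}
\langle R(g)F,F\rangle=\omega_p(g)\|F\|^2,\qquad g\in G(\Q_p),
\end{equation}
where $\omega_p$ is the spherical function attached to its Satake parameters. This function is bounded, so $\nu_1(p)\le n$.

We need some standard estimates with constants that are uniform in $p$. Let $H$ be either $G$ or the special orthogonal group of a unimodular quadratic $\Z_p$-lattice of rank $n$, and let $K=H(\Z_p)$. Let $\rho$ be the half-sum of the positive roots of a maximal split torus, counted with multiplicity. Thus $\rho=(n,n-1,\dots,1)$ in the first case and $\rho=(\frac n2-1,\frac n2-2,\dots)$ in the second. For a dominant cocharacter $\lambda$ we write $p^\lambda=\lambda(p)$ and $|\lambda|=\max|\lambda_i|$.

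\begin{lemma}\label{lem:spherical}\mbox{}
\begin{enumerate}
\item The number of left cosets in $Kp^\lambda K$ is $\asymp p^{2\langle\rho,\lambda\rangle}$. The same is true for $\GL_n$.
\item If the parameter of a spherical function $\omega$ has dominant real part $\nu$, then
$$\omega(p^\lambda)\ll(1+|\lambda|)^{C}p^{\langle\nu-\rho,\lambda\rangle}.$$
\item The spherical function $\Xi$ with trivial parameter satisfies $\Xi(p^\lambda)\geq p^{-\langle\rho,\lambda\rangle}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number in (1) is $p^{2\langle\rho,\lambda\rangle}$ times a factor that lies between $1$ and the order of the Weyl group $W$; see \cite{Mac}.

For (2), let $\alpha$ be the Satake parameter. Macdonald's formula (\cite{Mac}, \cite[Theorem 4.2]{Ca}) reads
$$\omega(p^\lambda)=\frac{p^{-\langle\rho,\lambda\rangle}}Q\sum_{w\in W}w\Big(\alpha^\lambda\prod_{\beta>0}\frac{1-q_\beta^{-1}\alpha^{-\beta^\vee}}{1-\alpha^{-\beta^\vee}}\Big),$$
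where $Q\geq1$ and $q_\beta\in\{p,p^2\}$. Expand the numerator and apply Weyl's character formula. The sum becomes a combination of $O(1)$ irreducible characters, with coefficients of absolute value at most $1$ and highest weights $\le\lambda$. Each of these characters is $\ll(1+|\lambda|)^Cp^{\langle\nu,\lambda\rangle}$ at $\alpha$.

Finally, $\Xi(p^\lambda)$ is the mean of $p^{\langle\rho,\lambda'\rangle}$ over the Iwasawa projections $\lambda'$ of the elements of $Kp^\lambda$. These lie in the convex hull of $W\lambda$, which gives (3).
\end{proof}

\section{Local and global neighbour operators}\label{sec:neighbours}
In this section we fix a prime $p\nmid2N$ and a sign $\eta=\pm1$.

\subsection{Neighbours of a $p$-adic lattice}
Put
$$\Omega:=\Big\{T\in\Sym_n(\Z_p)\colon\Big(\frac{\det2T}p\Big)=\eta\Big\}.$$
This is a single $\GL_n(\Z_p)$-orbit of unimodular forms. Their Witt index $r$ satisfies $\lfloor(n-1)/2\rfloor\le r\le n/2$. For a tuple of integers $\lambda=(\lambda_1\geq\dots\geq\lambda_r\geq0)$, put
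$$h_\lambda:=\diag(p^{\lambda_1},\dots,p^{\lambda_r},1,\dots,1,p^{-\lambda_r},\dots,p^{-\lambda_1})\in\SL_n(\Q_p).$$
Let $\mathcal L_\lambda$ be the set of lattices $A\Z_p^n$ with $A\in\GL_n(\Z_p)h_\lambda$.

For $T\in\Omega$, let $\mathcal N_\lambda(T)$ be the set of lattices in $\mathcal L_\lambda$ on which $T$ is integral. Since $\det h_\lambda=1$, they are unimodular. We call them the \emph{neighbours of type $\lambda$}. The group $\SO(T)(\Q_p)$ acts transitively on the unimodular lattices, and by the Cartan decomposition the sets $\mathcal N_\lambda(T)$ are the orbits of $\Or(T)(\Z_p)$. Each of them is one orbit of $\SO(T)(\Z_p)$, or two orbits on which $\Xi$ takes the same value. We denote this value by $\Xi(\lambda)$.

The ratio $\kappa_\lambda:=|\mathcal N_\lambda(T)|/|\mathcal L_\lambda|$ does not depend on $T\in\Omega$. By Lemma \ref{lem:spherical}, the two cardinalities are $\asymp p^{\sum\lambda_i(n-2i)}$ and $\asymp p^{\sum2\lambda_i(n+1-2i)}$, and we obtain
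\begin{equation}\label{eq:kappa}
\kappa_\lambda^{-1}\ll p^{\sum_i\lambda_i(n+2-2i)},\qquad\Xi(\lambda)\geq p^{-\sum_i\lambda_i(n/2-i)} .
\end{equation}

For $j\geq1$, let $\lambda(j)$ be the tuple whose first $\lfloor(n-1)/2\rfloor$ entries equal $j$ and whose remaining entry, if there is one, is zero. The sum of $n/2-i$ over $1\le i\le(n-1)/2$ is $\sigma_n$. Hence
\begin{equation}\label{eq:Xi}
\Xi(\lambda(j))\ll j^Cp^{-j\sigma_n}.
\end{equation}

Starting from $\Z_p^n$, pass twice to a uniformly chosen neighbour of type $\lambda(j)$. Let $c_\lambda$ be the probability of arriving in $\mathcal N_\lambda(T)$. The endpoint is uniformly distributed on each $\mathcal N_\lambda(T)$. We have
\begin{equation}\label{eq:two_steps}
c_\lambda=0\ \mbox{ unless }\lambda_1\le2j,\qquad\sum_\lambda c_\lambda\,\Xi(\lambda)=\Xi(\lambda(j))^2 ;
\end{equation}
the second statement is the product formula for spherical functions.

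\subsection{Neighbour operators on cusp forms}
Now let $T\in\mathcal P_n\cap\Omega$. Every $L\in\mathcal L_\lambda$ can be written as $A\Z_p^n$ with $A\in\Delta[1/p]$, and $A$ is unique up to right multiplication by $\Delta$. The matrix $T_L:=T[A]$ is half-integral exactly when $L\in\mathcal N_\lambda(T)$. In that case its class is well defined.

Moreover, $T_L$ lies in the genus of $T$. Away from $p$ the equivalence is given by $A$. At $p$, any two unimodular forms with the same determinant are $\SL_n(\Z_p)$-equivalent.

The characteristic function of $\Omega$ is supported in $\Sym_n(\Z_p)$ and is invariant under $p\,\Sym_n(\Z_p)$. It can therefore be written as $\int\varphi(S)\psi_p(\tr\,TS)\,dS$, where $\varphi$ is supported in $p^{-1}\Sym_n(\Z_p)$ and $\int|\varphi|\le p^C$. Define operators on $V$ by
$$E:=\int\varphi(S)R(u(S))\,dS,\qquad M_\lambda:=\iint_{\GL_n(\Z_p)^2}R(m(k_1h_\lambda k_2))\,dk_1dk_2,$$
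where $\GL_n(\Z_p)$ has volume $1$, and put
$$\mathcal T_\lambda:=\kappa_\lambda^{-1}EM_\lambda E .$$

\begin{lemma}\label{lem:operators}
The operator $\mathcal T_\lambda$ is self-adjoint and preserves $V_0$. For $f\in V_0$ the following hold.
\begin{enumerate}
\item We have $\mathcal T_\lambda f=\kappa_\lambda^{-1}EM_\lambda f$. The coefficient of this form at $T$ is zero if $T\notin\Omega$, and otherwise it is the mean of $a(f,T_L)$ over $L\in\mathcal N_\lambda(T)$.
\item $\mathcal T_{\lambda(j)}^2f=\sum_\lambda c_\lambda\mathcal T_\lambda f$.
\item $a(\mathcal T_\lambda f,\gen)=a(f,\gen)$ for every genus $\gen\subset\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:action}, $E$ keeps the coefficients with $T\in\Omega$ and removes all others. It is self-adjoint because $\varphi(-S)=\overline{\varphi(S)}$. It commutes with $m(\GL_n(\Z_p))$, and its image is fixed by $u(\Sym_n(\Z_p))$. The operator $M_\lambda$ is self-adjoint because $h_\lambda$ and $h_\lambda^{-1}$ lie in the same double coset, and its image is fixed by $m(\GL_n(\Z_p))$. This proves the first assertion.

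By \eqref{eq:action} again, the coefficient of $M_\lambda f$ at $T\in\mathcal P_n\cap\Omega$ is the mean of $a(f,T_L)$ over $L\in\mathcal L_\lambda$. Only the lattices in $\mathcal N_\lambda(T)$ contribute, and for these $T_L\in\Omega$. This gives (1), and (2) follows from (1) and the definition of $c_\lambda$.

For $T,T'\in\gen$, let $N_\lambda(T,T')$ be the number of $A\in\Delta[1/p]$ with $A\Z_p^n\in\mathcal L_\lambda$ and $T[A]=T'$. The map $A\mapsto A^{-1}$ shows that $N_\lambda(T,T')=N_\lambda(T',T)$. The number of $L\in\mathcal N_\lambda(T)$ for which $T_L$ is in the class of $T'$ equals $N_\lambda(T,T')/|\Delta_{T'}|$. Summing over the classes in $\gen$, we find
$$\sum_T\frac1{|\Delta_T|}\sum_{L\in\mathcal N_\lambda(T)}a(f,T_L)=\sum_{T,T'}\frac{N_\lambda(T,T')}{|\Delta_T||\Delta_{T'}|}\,a(f,T')=\sum_{T'}|\mathcal N_\lambda(T')|\frac{a(f,T')}{|\Delta_{T'}|}.$$
Since $|\mathcal N_\lambda(T)|$ is constant on $\Omega$, this is (3).
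\end{proof}

\begin{prop}\label{prop:small}
Let $F\in S_k(\G_N)$ be an eigenform at $p$, let $j\geq1$, and put $F_j:=\mathcal T_{\lambda(j)}F$. Then $F_j\in S_k(\G_N\cap\G_0(p^{2j+2}))$ and
$$\|F_j\|^2\ll(jp)^C\,p^{-2j(\sigma_n-\Theta_p)}\,\|F\|^2 .$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:operators}(1), $F_j$ is a linear combination of vectors $R(g)F$, where
$$g=u(S)\,m(k_1h_{\lambda(j)}),\qquad S\in p^{-1}\Sym_n(\Z_p),\quad k_1\in\GL_n(\Z_p).$$
The entries of $g$ and $g^{-1}$ lie in $p^{-j-1}\Z_p$. Hence $F_j$ is fixed by the principal congruence subgroup of level $p^{2j+2}$ in $G(\Z_p)$. It is also fixed by $P(\Z_p)$, so its level is as stated.

Next we estimate $\langle\mathcal T_\lambda F,F\rangle$ for arbitrary $\lambda$. By \eqref{eq:coefficient},
$$|\langle\mathcal T_\lambda F,F\rangle|\le\kappa_\lambda^{-1}p^C\max_{S,k_1}\big|\omega_p\big(u(S)m(k_1h_\lambda)\big)\big|\,\|F\|^2,$$
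with $S$ and $k_1$ as above. The element $m(k_1h_\lambda)$ lies in the $G(\Z_p)$-double coset of the cocharacter
$$(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots,\lambda_r,\lambda_r,0,\dots,0).$$
Multiplication by $u(S)$ changes the exponent of each elementary divisor by at most $1$. Write $\nu_i=\nu_i(p)$, and recall that $0\le\nu_i\le n$. Lemma \ref{lem:spherical}(2) bounds the maximum by
$$\ll p^C(1+\lambda_1)^C\,p^{\sum_i\lambda_i(\nu_{2i-1}+\nu_{2i}-(2n+3-4i))}.$$
Together with \eqref{eq:kappa} this gives
$$\langle\mathcal T_\lambda F,F\rangle\ll p^C(1+\lambda_1)^C\,\Xi(\lambda)\,p^{\sum_i\lambda_i\theta_i}\|F\|^2,\qquad\theta_i:=\nu_{2i-1}+\nu_{2i}-\Big(\frac n2+1-i\Big).$$
The partial sums $\theta_1+\dots+\theta_i$ are the quantities maximised in \eqref{eq:Theta}. Since the $\lambda_i$ are non-increasing and non-negative, partial summation gives $\sum_i\lambda_i\theta_i\le\lambda_1\Theta_p$.

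Finally, by Lemma \ref{lem:operators}(2) and \eqref{eq:two_steps},
$$\|F_j\|^2=\sum_\lambda c_\lambda\langle\mathcal T_\lambda F,F\rangle\ll(jp)^Cp^{2j\Theta_p}\,\Xi(\lambda(j))^2\,\|F\|^2 .$$
The proposition now follows from \eqref{eq:Xi}.
\end{proof}

\section{Genera and reduced forms}\label{sec:genera}
In this section we bound the proportion of classes in a genus whose successive minima have prescribed sizes. No assumption is made on the local structure of the genus. A mean over a genus is always weighted by the inverse orders of the automorphism groups.

\begin{lemma}\label{lem:short}
Consider a genus, in the usual sense, of positive definite integral lattices of rank $m$ and determinant $D$, where $2\le m\le n$. For $y\geq1$, the mean number of non-zero vectors of norm at most $y$ is $\ll(Dy)^\eps y^{m/2}D^{-1/2}$.
\end{lemma}
\begin{proof}
By Siegel's theorem \cite{Si}, the mean number of vectors $v$ with $(v,v)=t$ is
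$$c_m\,t^{m/2-1}D^{-1/2}\prod_\ell\alpha_\ell(t).$$
Here $c_m$ depends only on $m$, and $\alpha_\ell$ is the density of the distribution of $(v,v)$ when $v$ is uniformly distributed in the $\ell$-adic lattice. We estimate $\alpha_\ell(t)$ in three cases.

Let $\ell\mid2D$. The function $\alpha_\ell$ has integral $1$, and it is constant on the set $t(\Z_\ell^\times)^2$, which has measure at least $|t|_\ell/8$. Therefore $\alpha_\ell(t)\le8|t|_\ell^{-1}$.

Let $\ell\nmid2D$ and $\ell\mid t$. By Hensel's lemma the density of primitive representations of any number is at most $2$. Sorting the vectors by their divisibility by $\ell$, we get $\alpha_\ell(t)\le2(1+\mathrm{ord}_\ell t)$.

Let $\ell\nmid2Dt$. Then $\alpha_\ell(t)=1\pm\chi(\ell)\ell^{-\lfloor m/2\rfloor}$, where the sign depends only on $m$ and $\chi$ is a real character modulo $4Dt$. For $m=2,3$ this character is odd, because the lattice is definite. The product over these primes is $\ll(Dt)^\eps$; for $m=2$ this uses Siegel's lower bound for $L(1,\chi)$.

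Thus $\prod_\ell\alpha_\ell(t)\ll(Dt)^\eps\,(t,(2D)^\infty)$. It remains to note that
$$\sum_{t\le y}(t,(2D)^\infty)\le y\cdot\#\{e\le y\colon e\mid(2D)^\infty\}\ll y\,(Dy)^\eps.\qedhere$$
\end{proof}

Let $\mathcal B$ be the set of real upper triangular unipotent $n\times n$ matrices whose entries above the diagonal lie in $[-\frac12,\frac12)$, and put $c:=2(4/3)^n$.

\begin{dfn}
A \emph{profile} is a tuple $\bt=(t_1,\dots,t_n)$ of powers of $2$ with $1\le t_1\le\dots\le t_n$. We put
$$\mu(\bt):=\prod_{i<l}(t_i/t_l)^{1/2}.$$
A matrix $T\in\mathcal P_n$ is \emph{$\bt$-reduced} if $T=\diag(y_1,\dots,y_n)[B]$ with $B\in\mathcal B$ and $t_i/c\le y_i\le t_i$. A class \emph{has profile $\bt$} if its members are $\SL_n(\Z)$-equivalent to a $\bt$-reduced matrix.
\end{dfn}

The numbers $y_i$ are the Gram-Schmidt norms of the standard basis. They depend only on the flag of sublattices spanned by this basis, and we call them the \emph{norms of the flag}.

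By Hermite's reduction we can always arrange that $y_i\le\frac43y_{i+1}$. Taking for $t_i$ the least power of $2$ that is at least $\max_{l\le i}y_l$, we see that every class has a profile. If $T$ has profile $\bt$, then $t_1\cdots t_n\asymp d(T)$. So only $O((\log 2X)^n)$ profiles occur for $d(T)\le X$.

\begin{prop}\label{prop:profiles}
In every genus $\gen$, the classes of profile $\bt$ have total weight
$$\ll d(\gen)^\eps\,\mu(\bt)\,M(\gen).$$
\end{prop}
\begin{proof}
We have $\SL_n(\hat\Z)=\hat\Delta\,\SL_n(\Z)$, and $\Delta$ is normal in $\SL_n(\Z)$. Hence the usual genus containing $\gen$ is a disjoint union of translates of $\gen$ by elements of $\SL_n(\Z)$, and the classes of profile $\bt$ form the same proportion of each translate. We may therefore assume that $N=1$. Write $d=d(\gen)$. We may also assume that $t_1\cdots t_n\asymp d$.

Let $L$ be a positive definite rational lattice of rank $n-i+1$. Denote by $\Phi_i(L)$ the number of complete flags of primitive sublattices of $L$ whose norms lie in $[t_i/c,t_i],\dots,[t_n/c,t_n]$. It suffices to bound the mean of $\Phi_1$ over $\gen$. For $i<n$ we have
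$$\Phi_i(L)\le\sum_v\Phi_{i+1}(L^v).$$
Here $v$ runs over the primitive vectors of $L$ with norm in $[t_i/c,t_i]$, and $L^v$ is the orthogonal projection of $L$ to $v^\perp$.

Let $H=\Or(L\otimes\Q)$. The mean of a function over the genus of $L$ is its integral over the lattices $gL$, $g\in H(\Q)\backslash H(\A)$, with respect to the invariant probability measure. By Witt's theorem, the rational vectors of a given norm form one $H(\Q)$-orbit. Let $v$ be such a vector and $H_v=\Or(v^\perp)$ its stabiliser. Unfolding shows that this orbit contributes to the mean of the right hand side the amount
$$\int_{H_v(\A)\backslash H(\A)}\mathbf 1[v\mbox{ is primitive in }gL]\int_{H_v(\Q)\backslash H_v(\A)}\Phi_{i+1}\big(h\,(gL)^v\big)\,dh\,dg ,$$
where $dh$ is a probability measure. The inner integral is the mean of $\Phi_{i+1}$ over the genus of $(gL)^v$. If it is replaced by $1$, we obtain the mean number of primitive vectors of norm $(v,v)$.

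Consequently, the mean of $\Phi_i$ over the genus of $L$ is at most the mean number of non-zero vectors of norm $\le t_i$, multiplied by the largest mean of $\Phi_{i+1}$ over the genus of one of the projections.

We iterate this, starting from $\gen$. A lattice that occurs at step $i$ has rank $n-i+1$ and determinant $\asymp t_i\cdots t_n$. Its form becomes integral after multiplication by a positive integer $\ll d^C$: if $L$ is integral, then so is $L^v$ with its form multiplied by $(v,v)$. The quantity $y^{m/2}D^{-1/2}$ does not change under such a scaling. By Lemma \ref{lem:short}, and since $\Phi_n\le1$, the mean of $\Phi_1$ is
$$\ll d^\eps\prod_{i<n}\frac{t_i^{(n-i+1)/2}}{(t_i\cdots t_n)^{1/2}}=d^\eps\mu(\bt).\qedhere$$
\end{proof}

\section{The inequality}\label{sec:inequality}
We now bound genus averages by the Petersson norm, uniformly in the level. For positive real numbers $\tau_1\le\dots\le\tau_n$ define $\mu(\tau)$ as for a profile. Let $\mathcal Y(\tau)$ be the set of positive definite matrices $Y$ such that
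$$Y^{-1}=\diag(y_1,\dots,y_n)[B],\qquad\tau_i/2\le y_i\le\tau_i,\quad B\in\mathcal B.$$
Let $\mathcal D(\tau)$ be the set of points $Z$ of the Siegel upper half-space such that $\mathrm{Im}\,Z\in\mathcal Y(\tau)$ and the entries of $\mathrm{Re}\,Z$ lie in $[0,1)$.

In these coordinates, the measure $(\det Y)^{-(n+1)/2}dY$ is a constant multiple of $\prod_iy_i^{(n+1)/2-i}\,\frac{dy_i}{y_i}\,dB$. Hence the invariant volume of $\mathcal D(\tau)$ is
\begin{equation}\label{eq:volume}
\mathrm{vol}\,\mathcal D(\tau)\asymp\mu(\tau)\,(\tau_1\cdots\tau_n)^{(n+1)/2}.
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that $\tau_1\cdots\tau_n\le1$. Then for every point $Z$ of the Siegel upper half-space,
$$\#\{\gamma\in G(\Z)\colon\gamma Z\in\mathcal D(\tau)\}\ll\mu(\tau)^{-1}.$$
\end{lemma}
\begin{proof}
Write $Z=g\cdot i1_n$ with $g\in G(\R)$, and let $\Lambda=\Z^{2n}g$. We call a lattice of this form symplectic. The matrix $(\mathrm{Im}\,\gamma Z)^{-1}$ is the Euclidean Gram matrix of the last $n$ rows of $\gamma g$. If $\gamma Z\in\mathcal D(\tau)$, these rows span a flag of primitive isotropic sublattices $\Lambda_1\subset\dots\subset\Lambda_n$ of $\Lambda$, with norms in $[\tau_i/2,\tau_i]$. By the condition $B\in\mathcal B$, the flag determines the rows up to $2^n$ choices. By the condition on the real part, the rows determine $\gamma$.

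We claim that the number of such flags in any symplectic lattice is
\begin{equation}\label{eq:flags}
\ll\prod_{i\le l}\max(1,\tau_i\tau_l)^{1/2}.
\end{equation}
We may suppose that at least one flag exists. Adding the symplectic complements of its members, we obtain a complete flag of $\Lambda$ whose norms have the sizes $\tau_1,\dots,\tau_n,\tau_n^{-1},\dots,\tau_1^{-1}$. Hence the number of vectors of $\Lambda$ of norm at most $\tau_1$ is
$$\ll\prod_l\big(1+\sqrt{\tau_1/\tau_l}\big)\big(1+\sqrt{\tau_1\tau_l}\big)\ll\prod_l\max(1,\tau_1\tau_l)^{1/2}.$$
This bounds the number of choices for $\Lambda_1$. For each choice, $\Lambda_1^\perp/\Lambda_1$ with the quotient metric is a symplectic lattice of rank $2n-2$. So \eqref{eq:flags} follows by induction.

Put $x_i=\log\tau_i$. It remains to prove that
$$\sum_{i\le l}(x_i+x_l)_+\le\sum_{i<l}(x_l-x_i)\qquad\mbox{if}\quad x_1\le\dots\le x_n\ \mbox{ and }\ \sum_ix_i\le0.$$
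Adding a positive constant to all $x_i$ does not decrease the left hand side and does not change the right hand side. So we may assume that $\sum x_i=0$. The left hand side is subadditive and homogeneous, and the right hand side is linear. It is therefore enough to check the generators of the cone, which have $r$ entries $-s$ followed by $s$ entries $r$, with $r,s\geq1$ and $r+s=n$. For such a vector the left hand side is
$$rs(s+1)+rs(r-s)_+=rs\big(1+\max(r,s)\big),$$
and the right hand side is $rsn$.
\end{proof}

\begin{lemma}\label{lem:parseval}
Let $q$ be an even power of a prime not dividing $N$, and let $f\in S_k(\G_N\cap\G_0(q))$. Let $\bt$ be a profile with $D:=t_1\cdots t_n\le q^n$. Then
$$\sum_{\substack{T\in\mathcal P_n/\Delta\\ \text{of profile }\bt}}|a(f,T)|^2\ll\mu(\bt)^{-1}D^k\Big(\frac{q^n}D\Big)^{(n+1)/2}\|f\|^2 .$$
\end{lemma}
\begin{proof}
Let $A$ run over representatives of $\SL_n(\Z)/\Delta$. The forms $f|_km(A)^{-1}$ have the same level and norm as $f$, and their coefficients are $a(f,T[A])$. Hence it suffices to prove the bound for the sum $\Sigma$ of $|a(f,T)|^2$ over the $\bt$-reduced matrices $T$.

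The form
$$f'(Z):=q^{-nk/2}f(Z/q)=\big(f|_km(q^{-1/2}1_n)\big)(Z)$$
has the same norm as $f$. It is modular for $\G':=\G(N)\cap\G^0(q)$, which has index $\ll q^{n(n+1)/2}$ in $G(\Z)$. Put $\tau=\bt/q$. Let $\mathcal D'$ be the union of the translates $u(S)\mathcal D(\tau)$, where $S$ runs over the integral symmetric matrices with entries in $[0,q)$.

The cosets $u(-S)\G'$ are distinct. So for every $Z$, Lemma \ref{lem:count} gives
$$\#\{\gamma\in\G'\colon\gamma Z\in\mathcal D'\}\le\#\{\gamma\in G(\Z)\colon\gamma Z\in\mathcal D(\tau)\}\ll\mu(\bt)^{-1}.$$
Writing $d^*Z$ for the invariant measure, we conclude that
\begin{equation}\label{eq:upper}
I:=q^{-n(n+1)/2}\int_{\mathcal D'}|f'(Z)|^2(\det\mathrm{Im}\,Z)^k\,d^*Z\ll\mu(\bt)^{-1}\|f\|^2 .
\end{equation}
On the other hand, Parseval's identity gives
$$I=q^{-nk}\int_{\mathcal Y(\tau)}\sum_{T\in\mathcal P_n}|a(f,T)|^2e^{-4\pi\,\tr(TY)/q}\,(\det Y)^{k-n-1}\,dY.$$

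Let $\mathcal U$ be the set of upper triangular unipotent matrices $U\in\Delta$ with $|U_{il}|\le(t_l/t_i)^{1/2}$ for $i<l$. It has $\gg\mu(\bt)^{-1}$ elements. As $T$ runs over the $\bt$-reduced matrices and $U$ over $\mathcal U$, the matrices $T[U]$ are distinct, and $a(f,T[U])=a(f,T)$.

Write $T=\diag(y')[B']$, and $Y^{-1}=\diag(y)[B]$ for $Y\in\mathcal Y(\tau)$. Then $\tr(T[U]Y)$ is the sum of the squares of the entries of
$$\diag(y')^{1/2}\,B'UB^{-1}\,\diag(y)^{-1/2}.$$
Each of $B'$, $U$ and $B^{-1}$ becomes bounded after conjugation by $\diag(\bt)^{1/2}$. Moreover, $y_i'\asymp t_i$ and $y_i\asymp t_i/q$. Hence $\tr(T[U]Y)\ll q$.

We keep only these terms. Using $\det Y\asymp q^n/D$ and \eqref{eq:volume}, we get
$$I\gg q^{-nk}\cdot\mu(\bt)^{-1}\,\Sigma\cdot\Big(\frac{q^n}D\Big)^k\cdot\mu(\bt)\Big(\frac D{q^n}\Big)^{(n+1)/2}.$$
Comparison with \eqref{eq:upper} completes the proof.
\end{proof}

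The loss $\mu(\bt)^{-1}$ in this lemma is exactly compensated by Proposition \ref{prop:profiles}. This gives the inequality we need.

\begin{thm}\label{thm:inequality}
Let $X\geq1/2$. Let $q$ be an even power of a prime not dividing $N$, with $q\geq cX^{1/n}$. Then every $f\in S_k(\G_N\cap\G_0(q))$ satisfies
$$\sum_{X<d(\gen)\le2X}M(\gen)\,|a(f,\gen)|^2\ll X^{k+\eps}\Big(\frac{q^n}X\Big)^{(n+1)/2}\|f\|^2 .$$
\end{thm}
\begin{proof}
Assign to each class with $X<d(T)\le2X$ one of its profiles. There are $\ll X^\eps$ profiles involved, and each satisfies
$$X\ll t_1\cdots t_n\le c^n\det T\le c^nX\le q^n .$$
Let $\gen_\bt$ be the set of classes in $\gen$ to which $\bt$ is assigned. By the Cauchy-Schwarz inequality and Proposition \ref{prop:profiles},
\begin{align*}
M(\gen)|a(f,\gen)|^2&\ll\frac{X^\eps}{M(\gen)}\sum_\bt\Big(\sum_{T\in\gen_\bt}\frac1{|\Delta_T|}\Big)\Big(\sum_{T\in\gen_\bt}\frac{|a(f,T)|^2}{|\Delta_T|}\Big)\\
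&\ll X^\eps\sum_\bt\mu(\bt)\sum_{T\in\gen_\bt}|a(f,T)|^2 .
\end{align*}
Now sum over $\gen$ and apply Lemma \ref{lem:parseval}.
\end{proof}

\section{Maass relations on average}\label{sec:maass}
We first use a single prime.

\begin{thm}\label{thm:one_prime}
Let $n\geq3$, and let $F\in S_k(\G_N)$ be an eigenform at a prime $p\nmid2N$. Then for $X\geq1/2$,
$$\sum_{\substack{X<d(\gen)\le2X\\ p\nmid d(\gen)}}M(\gen)\,|a(F,\gen)|^2\ll p^C\,X^{k-(\sigma_n-\Theta_p)/n+\eps}\,\|F\|^2 .$$
\end{thm}
\begin{proof}
Let $j\geq1$ be minimal such that $q:=p^{2j+2}\geq cX^{1/n}$. Then $q\ll p^4X^{1/n}$ and $j\ll X^\eps$. Each genus in the sum is contained in the set $\Omega$ for one of the two signs $\eta$, and we treat these signs separately.

Let $F_j$ be as in Proposition \ref{prop:small}. By Lemma \ref{lem:operators}(3), $a(F,\gen)=a(F_j,\gen)$ for all $\gen\subset\Omega$. Theorem \ref{thm:inequality} therefore bounds the sum over these genera by
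$$\ll p^CX^{k+\eps}\|F_j\|^2\ll p^CX^{k+\eps}p^{-2j(\sigma_n-\Theta_p)}\|F\|^2 .$$
Since $|\sigma_n-\Theta_p|\le C$, we may replace $p^{2j}$ by $X^{1/n}$ at the cost of a factor $O(p^C)$.
\end{proof}

\begin{proof}[Proof of the theorem from the introduction]
Choose $p_0\geq2N$ so that $(\sigma_n-\Theta_p)/n\geq\delta(F)-\eps$ for all $p>p_0$. By Chebyshev's estimate, every positive integer $d\le2X$ is coprime to some prime $p$ with $p_0<p\ll_{p_0}\log4X$. Sum Theorem \ref{thm:one_prime} over these primes, and then over dyadic ranges of $d(\gen)$.

The dyadic sum is dominated by its last term because $k>\delta(F)$. Indeed, $\delta(F)\le\sigma_n/n<n/8$, while a non-zero cusp form has weight $k\geq n/2$ (see \cite{DHL}).
\end{proof}

The first corollary is immediate from the theorem and \eqref{eq:rankin}.

\begin{cor}
Let $F\ne0$ be as in the theorem. Suppose that there is no $\eps>0$ with $\mathcal S(F,X)\ll_F X^{-\eps}\mathcal R(F,X)$; this holds, for example, if the coefficients of $F$ are constant on genera. Then $\limsup_p\Theta_p\geq\sigma_n$.
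\end{cor}

At the other extreme, the largest saving is obtained under a hypothesis much weaker than the Ramanujan conjecture.

\begin{cor}\label{cor:tempered}
Let $F$ be as in the theorem, and suppose that $\nu_1(p)\le(n+2)/8$ for all large $p$. Put $\delta_n:=\sigma_n/n$, so that $\delta_n\geq(n-2)/8$.
\begin{enumerate}
\item We have $\mathcal S(F,X)\ll_{F,\eps}X^{k-\delta_n+\eps}$.
\item If $d=d(\gen)$ is divisible neither by $16$ nor by the square of an odd prime, then
$$a(F,\gen)\ll_{F,\eps}d^{\,\frac k2-\frac{n+1}4-\frac{\delta_n-1}2+\eps}.$$
\item The Koecher-Maass series
$$\sum_{d\geq1}\Big(\sum_{T\in\mathcal P_n/\Delta,\ d(T)=d}\frac{a(F,T)}{|\Delta_T|}\Big)d^{-s}$$
converges absolutely, as a series in $d$, for $\mathrm{Re}\,s>\frac k2+\frac{n+1}4-\frac{\delta_n}2$.
\end{enumerate}
\end{cor}
\begin{proof}
For $i\le n/2$ we have $2i(n+2)/8\le i(n+1-i)/2$. Hence $\Theta_p=0$ for all large $p$, which gives (1).

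For the genera in (2), the Minkowski-Siegel mass formula (see \cite{CS}) gives $M(\gen)\gg d^{(n-1)/2-\eps}$. We obtain (2) by keeping a single term of $\mathcal S(F,d)$.

By reduction theory there are $\ll X^{(n+1)/2}$ classes with $d(T)\le X$. So the Cauchy-Schwarz inequality and (1) give
$$\sum_{d(\gen)\le X}M(\gen)|a(F,\gen)|\ll_{F,\eps} X^{\frac{n+1}4+\frac{k-\delta_n}2+\eps},$$
and (3) follows.
\end{proof}

\begin{rem}
A saving linear in $n$ is the most one can have in general. For $N=1$ the Koecher-Maass series satisfies a functional equation under $s\mapsto k-s$ with $n$ gamma factors \cite{Maa}. Unless it vanishes identically, it therefore cannot converge absolutely at any point with $\mathrm{Re}\,s<k/2$. The proof of (3) then shows that a bound $\mathcal S(F,X)\ll_F X^{k-\delta}$ forces $\delta\le(n+1)/2$.
\end{rem}

We finish with the full modular group. Let $k>n+1$ be even. We use the following consequences of Arthur's classification \cite{Ar}, in the form given by Chenevier and Lannes \cite[Chapter 8]{CL}.
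\begin{itemize}
\item The standard parameter of an eigenform in $S_k(\Sp_{2n}(\Z))$ has the form $\bigoplus_a\pi_a[d_a]$, where $\pi_a$ is a self-dual cuspidal representation of $\mathrm{PGL}_{n_a}(\A)$ and $\sum n_ad_a=2n+1$.
\item Its infinitesimal character is $\{0,\pm(k-1),\dots,\pm(k-n)\}$, and each $\pi_a$ satisfies the Ramanujan conjecture.
\item The parameter determines the eigenform up to a scalar.
\end{itemize}
Denote by $F^{\rm Ik}$ the orthogonal projection of $F$ onto the span of the Ikeda lifts. For odd $n$ we put $F^{\rm Ik}=0$.

\begin{cor}
Let $n\geq3$, let $k>n+1$ be even, and let $F\in S_k(\Sp_{2n}(\Z))$ be non-zero. Then
$$\mathcal S(F-F^{\rm Ik},X)\ll_{F,\eps}X^{k-\frac12+\frac1n+\eps}\qquad\mbox{and}\qquad\lim_{X\to\infty}\frac{\mathcal S(F,X)}{\mathcal R(F,X)}=\frac{\|F^{\rm Ik}\|^2}{\|F\|^2}.$$
\end{cor}
\begin{proof}
The function $F\mapsto\mathcal S(F,X)^{1/2}$ is a seminorm, and $\mathcal S(F^{\rm Ik},X)=\mathcal R(F^{\rm Ik},X)$. So the second assertion follows from the first and \eqref{eq:rankin}. For the first, it suffices to show that $\delta(F)\geq\frac12-\frac1n$ for every eigenform $F$ that is not an Ikeda lift.

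If $n_a$ is odd, then the infinitesimal character contains $\frac{d_a-1}2,\frac{d_a-3}2,\dots,\frac{1-d_a}2$. Since $k-n\geq2$, this happens for exactly one $a$, and for that index $d_a=1$. It follows that there is a partition $n=e_1+\dots+e_s$ with the following property: for every $p$, the multiset $\{\pm\nu_i(p)\}$ consists of two copies of each string
$$\tfrac{e_b-1}2,\ \tfrac{e_b-3}2,\ \dots,\ \tfrac{1-e_b}2 .$$
If $s=1$, the parameter is $\pi[n]\oplus[1]$, where $\pi$ is attached to an elliptic eigenform of weight $2k-n$. Then $n$ is even and $F$ is an Ikeda lift. Hence $s\geq2$.

Let $i\le n/2$. The $i_b$ largest members of the $b$-th string have sum $i_b(e_b-i_b)/2$. Hence, for suitable $0\le i_b\le e_b$ with $\sum i_b=i$,
$$\sum_{l=1}^{2i}\nu_l(p)=\sum_bi_b(e_b-i_b)=i(n-i)-\sum_{b\ne b'}i_b(e_{b'}-i_{b'}).$$
The last sum is at least $i$. This is clear if at least two of the numbers $e_b-i_b$ are positive. Otherwise one of them equals $n-i$, and every other index has $i_b=e_b\geq1$, so the sum is at least $n-i\geq i$. Therefore
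$$\Theta_p\le\max_i\frac{i(n-3-i)}2\le\frac12\Big\lfloor\frac{(n-3)^2}4\Big\rfloor=\sigma_n-\frac{n-2}2,$$
which gives $\delta(F)\geq\frac12-\frac1n$.
\end{proof}

\end{document}
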